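\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\rH}{\widetilde{\mathrm{H}}}
\newcommand{\cH}{\check{\mathrm{H}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{{\backslash\!\backslash}}
\newcommand{\uu}{{/\!/}}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\rDgm}{\widetilde{\mathrm{D}}\mathrm{gm}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Alexander Duality for the Parametrized Homology\\ of Arbitrary Sets}
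\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\RR^n\times\RR$ and its complement $Y$ be parametrized by the last coordinate. Kali\v{s}nik proved that the parametrized homology of $X$ determines that of $Y$ when $X$ is compact, has locally contractible level sets and slices, and has well-defined persistence diagrams. Using \v{C}ech cohomology and Steenrod--Sitnikov homology, we prove this duality for every subset $X$. It is an exact equality of rectangle measures, so it preserves decorations, and it includes one-point and unbounded intervals. We then find its limits. For $n\geq2$ it extends to a finite complex of parameters if and only if that complex is a graph; in higher dimensions a duality remains at the level of cochains. We characterize the functions that can replace the projection. We also show that the duality does not extend to the diagram of all slices at once, and that with singular homology it fails for an embedded $2$-sphere.
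\end{abstract}

\section{Introduction}

A shape that moves in $\RR^n$ sweeps out a subset of $\RR^n\times\RR$, whose level sets record the shape at each time. Levelset zigzag persistence \cite{CdSM} describes the homology of these level sets by a collection of intervals. Parametrized homology \cite{CdSKM} does the same for a continuous parameter, by means of the rectangle measures of Chazal et al.\,\cite{CdSGO}. It produces four diagrams in each degree, according to what happens to a class at the two ends of its interval.

Kali\v{s}nik \cite{K} extended Alexander duality to these diagrams. She assumes that $X\subset\RR^n\times\RR$ is compact, that $n\geq2$, that all level sets and slices of $X$ are locally contractible, and that the parametrized homology of $X$ is well defined. Then every interval of $X$ in degree $j$ is an interval of the complement $Y$ in degree $n-j-1$, with the opposite behavior at both ends. For a version in \v{C}ech cohomology, where level sets and slices are still compact, see \cite{Kthesis} and \cite[Section 4]{CdSKM}.

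Our main result, Theorem~\ref{main}, removes all the assumptions on $X$. For any subset, the four quantities that count the features of $X$ are additive and equal the dual quantities for $Y$, even when they are infinite. In particular, the diagrams of $X$ exist if and only if those of $Y$ do. The theorem covers:
\begin{itemize}
\item sets that are open, or not locally compact, or not even Borel;
\item sets with unbounded level sets, which may fill all of $\RR^n$;
\item features that live for a single instant or for an unbounded time.
\end{itemize}

We then settle four questions about how much further the duality goes.
\begin{itemize}
\item \emph{Other parameter spaces.} Over any finite simplicial complex, the cochains of the slices of $X$ determine the homology of the slices of $Y$. For $n\geq2$, cohomology groups and restriction maps suffice if and only if the complex has dimension at most one (Theorem~\ref{base}).
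\item \emph{All slices at once.} The functor $[a,b]\mapsto\cH^*(X_a^b)$ does not determine the functor $[a,b]\mapsto\rH_*(Y_a^b)$, even for compact $X$ (Theorem~\ref{functor}).
\item \emph{Other functions.} The projection can be replaced by $f\colon\RR^{n+1}\to\RR$ if and only if the sets $\{f\leq t\}$ and $\{f\geq t\}$ are acyclic and stay so when a point of $\{f=t\}$ is removed (Theorem~\ref{functions}).
\item \emph{Singular homology.} It cannot be retained on $X$, even if $X$ is a $2$-sphere whose singular parametrized homology is well defined (Theorem~\ref{singular}).
\end{itemize}

Edelsbrunner and Kerber \cite{EK} proved an Alexander duality for extended persistence. It concerns a perfect Morse function on a sphere and two subsets that meet in a manifold. For a single arbitrary set, without a parameter, the duality is due to Sitnikov \cite{Sit}. We use the sheaf-theoretic proof of his theorem \cite[V.9]{Bredon} together with the cellular model of the dualizing complex \cite{Shepard,Curry}. For a polyhedron $X$, our Lemma~\ref{duality} is a form of the cellular Verdier duality studied in the last two references. The plan of comparing two zigzags through exact diamonds comes from \cite{K,CdS}. Linear relations between level sets appear in \cite{BH,HM}, and the counting of summands by pairs of filtrations in \cite{CB,HM}.

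Parametrized Alexander duality is used to study the region that a mobile sensor network fails to cover \cite{AC}. With our version, nothing has to be verified about the sensing regions or their motion. The parameter may also be a circle, as it is for periodic motion.

\section{Background}

All coefficients lie in a fixed field $\kk$. Dimensions and multiplicities take values in $\{0,1,\ldots,\infty\}$.

\subsection{Persistence diagrams}

A \emph{rectangle} is a product $R=[a,b]\times[c,d]$ with
\[
-\infty\leq a<b\leq c<d\leq\infty .
\]
We say that an interval $I\subset\RR$ lies in $R$ if $[b,c]\subset I\subset(a,d)$. The rectangle is \emph{ordinary} if it is bounded and $b<c$. The other rectangles serve to detect one-point and unbounded intervals. A function $\mu$ of rectangles is \emph{additive} if $\mu(R)=\mu(R_1)+\mu(R_2)$ whenever a horizontal or vertical cut divides $R$ into $R_1$ and $R_2$.

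\begin{Theorem}[The Equivalence Theorem \cite{CdSGO}]\label{equiv}
If $\mu$ is additive and finite on ordinary rectangles, there is a unique multiset of bounded intervals of positive length, exactly $\mu(R)$ of which lie in each ordinary rectangle $R$.
\end{Theorem}

This multiset is the \emph{decorated diagram} of $\mu$. The decorations record whether each endpoint belongs to its interval.

\subsection{Homology of arbitrary sets}

Let $A\subset\RR^m$. We write $S^*(A)$ for the complex of sections with bounded support of the Godement resolution of the constant sheaf $\kk_A$, and $\cH^*(A)$ for its cohomology. This is the usual \v{C}ech cohomology if $A$ is bounded, and \v{C}ech cohomology with compact supports if $A$ is closed. For homology we take
\[
\Ho_i(A)=\colim_{K\subset A\ \mathrm{compact}}\Hom(\cH^i(K),\kk),
\]
which is Steenrod--Sitnikov homology with field coefficients. It agrees with singular homology if every compact subset of $A$ lies in a compact polyhedron contained in $A$. The reduced groups $\rH_0(A)$ and $\rH_{-1}(A)$ are the kernel and cokernel of the augmentation $\Ho_0(A)\to\kk$. We call $A$ \emph{acyclic} if $\rH_*(A)=0$; the empty set is not acyclic.

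We need three standard facts \cite{Godement,Bredon}.
\begin{itemize}
\item[(S1)] In a metrizable space, a section of a sheaf over any subset extends to an open neighborhood of that subset \cite[II.3.3.1]{Godement}.
\item[(S2)] For a chain complex $\mathcal F$ of sheaves on $A$ that vanishes in high degrees, let $G(\mathcal F)$ be the total complex of sections with bounded support of its Godement resolution. The functor $G$ preserves quasi-isomorphisms. If $\mathcal F$ consists of flabby sheaves, its own sections with bounded support map quasi-isomorphically to $G(\mathcal F)$.
\item[(S3)] Let $\mathcal I^*$ be the Godement resolution of $\kk_{\RR^m}$. Its global sections supported in a closed set $Z$ compute the singular cohomology $\Ho^*(\RR^m,\RR^m\setminus Z)$. For compact $Z$, classical duality \cite[6.2.17]{Spanier} gives a natural isomorphism $\Ho^{m-i}(\RR^m,\RR^m\setminus Z)\cong\Ho_i(Z)$.
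\end{itemize}

Put $\cC_i=\mathcal I^{m-i}$, with differential $\partial$. Let $C_*(A)$ consist of the global sections of $\cC_*$ whose support is a compact subset of $A$. By (S3) its homology is $\Ho_*(A)$. Relative homology is defined by quotients of these complexes. For closed $Z$, the sections supported in $Z$ form a complex of flabby sheaves $\cC^Z\subset\cC$.

Flabby sheaves have the following \emph{splitting property}. A global section $s$ supported in a union $Z\cup Z'$ of closed sets is the sum of one supported in $Z$ and one supported in $Z'$. To obtain the first summand, glue $s$ on the complement of $Z'$ to $0$ on the complement of $Z$, and extend. Consequently, any two relatively closed subsets that cover $A$ have a Mayer--Vietoris sequence in $\Ho_*$. Extending the augmentation to a chain map $C_*(\RR^m)\to\kk$ and taking cones gives the sequence in $\rH_*$, with empty sets allowed. Such a cover $A=A'\cup A''$ also has a Mayer--Vietoris sequence in $\cH^*$, which comes from the exact sequence of sheaves $0\to\kk_A\to\kk_{A'}\oplus\kk_{A''}\to\kk_{A'\cap A''}\to0$.

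\subsection{Parametrized homology}

Let $f\colon\RR^{n+1}\to\RR$ be continuous. For $A\subset\RR^{n+1}$ write $A_t=A\cap f^{-1}(t)$ and $A_a^b=A\cap f^{-1}[a,b]$, and put $A_{\leq t}=A_{-\infty}^t$ and $A_{\geq t}=A_t^\infty$. A rectangle $R=[a,b]\times[c,d]$ gives the inclusions
\[
A_a\to A_a^b\leftarrow A_b\to A_b^c\leftarrow A_c\to A_c^d\leftarrow A_d ,
\]
whose terms we number $1,\ldots,7$. Applying homology gives a \emph{homological} zigzag of vector spaces. Applying cohomology gives a \emph{cohomological} one, with the arrows reversed. The vector space at a level $\pm\infty$ is always taken to be $0$.

A zigzag of finite length is a direct sum of interval modules, even if its spaces have infinite dimension (see \cite[Section 2.1]{CdSKM}). Four intervals contain positions $3$ and $5$ but neither $1$ nor $7$. As in \cite{K}, their \emph{types} are
\[
\dd=[2,5],\qquad \vee=[2,6],\qquad \wedge=[3,5],\qquad \uu=[3,6].
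\]
In homology, an end at position $3$ or $5$ means that the class is killed in the next slice. An end at $2$ or $6$ means that it survives there but does not reach the next level set. The \emph{dual type} $\bar\theta$ of a type $\theta$ is given by $\dd\leftrightarrow\uu$ and $\vee\leftrightarrow\wedge$.

For $\XX=(X,f|_X)$ and $\YY=(Y,f|_Y)$, let ${}^j\mu^\theta_\XX(R)$ be the multiplicity of $\theta$ in the zigzag of $\cH^j$ for $X$. Let ${}_i\widetilde\mu^\theta_\YY(R)$ be its multiplicity in the zigzag of $\rH_i$ for $Y$. The parametrized cohomology of $\XX$, or the reduced parametrized homology of $\YY$, is \emph{well defined} if the corresponding functions are additive and finite on ordinary rectangles. We then denote the decorated diagrams by $\Dgm^{j,\theta}(\XX)$ and $\rDgm_i^\theta(\YY)$.

\begin{Example}\label{sine}
Let $X=\{(\sin(1/t),t): 0<|t|\leq1\}\cup\{(\lambda,0)\}\subset\RR\times\RR$, parametrized by $t$. Every nonempty level set is a point, so only degree $0$ contributes. If $\lambda=0$, the set is not locally compact, and all its slices are connected. It has the single interval $[-1,1]$, of type $\vee$. If $\lambda=2$, it has three components. They give the intervals $[-1,0)$, $[0,0]$ and $(0,1]$, all of type $\vee$. The second is seen only by rectangles with $b=c=0$.
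\end{Example}

\section{Alexander Duality for Arbitrary Sets}

We first recall the theorem to be generalized. In it, all diagrams are formed with singular homology.

\begin{Theorem}[Kali\v{s}nik \cite{K}]\label{old}
Let $n\geq2$, and parametrize a compact set $X\subset\RR^n\times\RR$ and its complement $Y$ by the last coordinate. Suppose that the level sets and slices of $X$ are locally contractible and that its parametrized homology is well defined. Then so is the reduced parametrized homology of $Y$, and $\rDgm_{n-j-1}^{\bar\theta}(\YY)=\Dgm_j^\theta(\XX)$ for $0\leq j\leq n-1$ and every type $\theta$.
\end{Theorem}

\begin{Theorem}\label{main}
Let $n\geq0$, let $X$ be any subset of $\RR^n\times\RR$, and let $Y$ be its complement. Parametrize both by the last coordinate. For every integer $j$, every type $\theta$ and every rectangle $R$,
\begin{equation}\label{id}
{}_{n-j-1}\widetilde\mu_\YY^{\bar\theta}(R)={}^j\mu_\XX^\theta(R),
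\end{equation}
and both sides are additive in $R$. Hence the parametrized cohomology of $\XX$ is well defined if and only if the reduced parametrized homology of $\YY$ is. In that case the decorated diagrams satisfy
\[
\begin{array}{lcl@{\qquad\quad}lcl}
\rDgm_{n-j-1}^{\dd}(\YY)&=&\Dgm^{j,\uu}(\XX),&
\rDgm_{n-j-1}^{\vee}(\YY)&=&\Dgm^{j,\wedge}(\XX),\\[3pt]
\rDgm_{n-j-1}^{\uu}(\YY)&=&\Dgm^{j,\dd}(\XX),&
\rDgm_{n-j-1}^{\wedge}(\YY)&=&\Dgm^{j,\vee}(\XX).
\end{array}
\]
\end{Theorem}

\begin{Remark}\label{closed}
If $X$ is closed, the level sets and slices of $Y$ are open subsets of polyhedra, so their homology is singular homology. If $X$ is compact, its zigzags of $\Ho_j$ are dual to those of $\cH^j$ and have the same multiplicities. If moreover its level sets and slices are locally contractible, they are neighborhood retracts, and $\Ho_j$ is singular homology on them too. So Theorem~\ref{main} contains Theorem~\ref{old}.
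\end{Remark}

The proof takes four lemmas. We state them in a generality that also serves Section~\ref{limits}. The first is the sheaf-theoretic form of Sitnikov's duality; compare \cite[V.9]{Bredon}.

\begin{Lemma}\label{restrict}
Let $Z\subset\RR^m$ be closed and $X\subset\RR^m$ arbitrary. The sheaves $\cC_i^Z|_X$ are flabby. Restriction identifies $C_*(Z)/C_*(Z\setminus X)$ with the complex of sections of $\cC^Z|_X$ that have bounded support.
\end{Lemma}

\begin{proof}
By (S1) and flabbiness, a section of $\cC_i^Z$ over any subset extends to $\RR^m$. This proves the first claim. Let $s$ be a section over $X$ supported in an open ball $U$, and let $L$ be the support of a global extension. Split the extension into a section supported in $L\cap\overline U$ and one supported in $L\setminus U$. Since $L\setminus U$ misses $X$, the first summand is an element of $C_i(Z)$ that restricts to $s$. Finally, an element of $C_i(Z)$ restricts to zero exactly when its support misses $X$.
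\end{proof}

Taking $X=\{x\}$, we see that the stalk $\cC^Z_x$ computes the local homology $\Ho_*(Z,Z\setminus x)$.

Let $B$ be either a finite simplicial complex in a Euclidean space or the real line subdivided at a nonempty finite set. In the second case the two unbounded edges have one vertex each. Cells are closed and oriented, with incidence numbers $[\sigma:\tau]$, and $\tau\leq\sigma$ means that $\tau$ is a face of $\sigma$. The union of the proper faces of $\sigma$ is $\partial\sigma$. Let $M\subset\RR^m$ be closed and $f\colon M\to B$ continuous. For $A\subset M$ and $K\subset B$ write $A_K=A\cap f^{-1}(K)$.

\begin{Definition}
The map $f$ is \emph{$n$-admissible} if every $M_\sigma$ is acyclic and there are global sections $c_\sigma$ of $\cC^{M_\sigma}_{n+\dim\sigma}$ such that:
\begin{itemize}
\item $\partial c_\sigma=\sum_\tau[\sigma:\tau]\,c_\tau$;
\item for $x\in M_\sigma$, the space $\Ho_*(M_\sigma,M_\sigma\setminus x)$ is zero if $f(x)\in\partial\sigma$, and otherwise has the class of the germ of $c_\sigma$ as a basis.
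\end{itemize}
\end{Definition}

\begin{Lemma}\label{admissible}
\textup{(a)} For a finite simplicial complex $B$, the projection $\RR^n\times B\to B$ is $n$-admissible.

\textup{(b)} Let $M=\RR^{n+1}$, and suppose that the continuous function $f\colon M\to\RR$ satisfies
\begin{equation}\label{star}
\begin{gathered}
M_{\leq t},\ M_{\geq t},\ M_{\leq t}\setminus x\ \text{ and }\ M_{\geq t}\setminus x\ \text{ are acyclic}\\
\text{for all }t\in\RR\text{ and all }x\in M_t .
\end{gathered}
\end{equation}
Then $f$ is $n$-admissible for every subdivision of the line.
\end{Lemma}

\begin{proof}
(a) The set $M_\sigma=\RR^n\times\sigma$ is a contractible manifold with boundary $M_{\partial\sigma}$, so only the chains $c_\sigma$ need attention. For a subcomplex $K$, the global sections of $\cC^{M_K}$ have homology $\Ho_{*-n}(K)$, naturally in $K$, by (S3). For a vertex $v$, let $c_v$ represent the class of $v$.

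Suppose the chains have been chosen for the proper faces of $\sigma$. The cycle $w=\sum[\sigma:\tau]c_\tau$ represents an element of $\rH_{\dim\sigma-1}(\sigma)=0$. So $w=\partial c_\sigma$ for some $c_\sigma$ supported in $M_\sigma$. On the connected manifold $M_\sigma\setminus M_{\partial\sigma}$, the chain $c_\sigma$ is a Borel--Moore cycle of top degree, and so represents a multiple of the orientation class. If that multiple were zero, flabbiness would give $c_\sigma=\partial e+c'$ with $c'$ supported in $M_{\partial\sigma}$. Then $w=\partial c'$. This is impossible, because over the interior of a facet $\tau$ the germs of $w$ are those of $\pm c_\tau$, which do not bound in $\cC^{M_\tau}$. Hence the germs of $c_\sigma$ generate the local homology.

(b) Each $M_a^b=M_{\leq b}\cap M_{\geq a}$ with $a\leq b$ finite is acyclic by the Mayer--Vietoris sequence. Let $z$ be the section $1$ of $\kk_M\subset\cC_{n+1}$. For each real $t$ write $z=z_t^-+z_t^+$, with supports in $M_{\leq t}$ and $M_{\geq t}$. Put $z^-_{-\infty}=z^+_\infty=0$ and $z^-_\infty=z^+_{-\infty}=z$, and define
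\[
c_t=\partial z_t^-=-\partial z_t^+,\qquad c_{[a,b]}=z_b^--z_a^-=z_a^+-z_b^+ .
\]
These chains have the required supports and boundaries. Over the interior of an edge $[a,b]$, the chain $c_{[a,b]}$ agrees with $z$. Near a point over an endpoint, $M_a^b$ agrees with $M_{\geq a}$ or $M_{\leq b}$, so its local homology vanishes by \eqref{star}. For $x\in M_t$, the middle term of the exact sequence
\[
0\to\cC_x^{M_t}\to\cC_x^{M_{\leq t}}\oplus\cC_x^{M_{\geq t}}\to\cC_x\to0
\]
has no homology. The connecting map is therefore an isomorphism, and it takes the class of $z$ to that of $\pm c_t$.
\end{proof}

Let $X\subset M$. For each cell $\sigma$ define a chain complex
\[
T_i(\sigma)=\bigoplus_{\tau\leq\sigma}S^{\,n+\dim\tau-i}(X_\tau),\qquad
d\xi=\sum_\rho[\tau:\rho]\,\xi|_{X_\rho}+(-1)^{n+\dim\tau}\delta\xi\quad\text{for }\xi\in S^*(X_\tau),
\]
where $\delta$ is the coboundary. If $\tau\leq\sigma$, then $T(\tau)$ is a subcomplex of $T(\sigma)$.

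\begin{Lemma}\label{duality}
Let $f\colon M\to B$ be $n$-admissible, let $X\subset M$ be arbitrary, and let $Y=M\setminus X$.
\begin{itemize}
\item[\textup{(a)}] There are isomorphisms $\Ho_{i+1}(T(\sigma))\cong\rH_i(Y_\sigma)$ that commute with inclusions of faces. For a vertex $v$ they take the form $D_v\colon\cH^j(X_v)\to\rH_{n-j-1}(Y_v)$.
\item[\textup{(b)}] $\rH_{n+\dim\sigma-j-1}(Y_\sigma)\cong\cH^j(X_\sigma,X_{\partial\sigma})$.
\item[\textup{(c)}] For an edge $e$ from $v$ to $w$ there is a long exact sequence
\[
\cdots\to\cH^j(X_e)\xrightarrow{\alpha}\rH_{n-j-1}(Y_v)\oplus\rH_{n-j-1}(Y_w)\xrightarrow{\beta}\rH_{n-j-1}(Y_e)\to\cH^{j+1}(X_e)\xrightarrow{\alpha}\cdots .
\]
Here $\alpha(\xi)=(D_v(\xi|_{X_v}),D_w(\xi|_{X_w}))$, and $\beta$ is the difference of the maps induced by inclusion. For an unbounded edge, the summand of the missing vertex is omitted.
\end{itemize}
\end{Lemma}

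\begin{proof}
Let $\cK^\sigma$ be the complex of sheaves on $\RR^m$ that has a summand $\kk_{M_\tau}$ in degree $n+\dim\tau$ for each $\tau\leq\sigma$. Its differential consists of the restriction maps $\kk_{M_\tau}\to\kk_{M_\rho}$, multiplied by $[\tau:\rho]$. Since $c_\tau$ is supported in the closed set $M_\tau$, the rule $1\mapsto c_\tau$ defines a map of sheaves on $\kk_{M_\tau}$. The formula for $\partial c_\tau$ shows that these maps form a chain map
\[
\varphi_\sigma\colon\cK^\sigma\to\cC^{M_\sigma},
\]
which is compatible with inclusions of faces.

We check on stalks that $\varphi_\sigma$ is a quasi-isomorphism. Both sides vanish outside $M_\sigma$. Let $f(x)$ lie in the interior of the face $\rho\leq\sigma$. The stalk $\cK^\sigma_x$ has a basis consisting of the cells $\tau$ with $\rho\leq\tau\leq\sigma$. If $\rho\neq\sigma$, it is, up to shift and signs, the augmented chain complex of a nonempty simplex. So it has no homology, and neither has $\cC_x^{M_\sigma}$. If $\rho=\sigma$, the stalk is a single copy of $\kk$, whose generator maps to the germ of $c_\sigma$. This proves the claim.

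Restriction to $X$ preserves stalks, so $G(\varphi_\sigma|_X)$ is a quasi-isomorphism by (S2). Its source is $T(\sigma)$, because the Godement resolution commutes with extension by zero from the closed subsets $X_\tau$ of $X$. By Lemma~\ref{restrict} and (S2), its target has homology $\Ho_*(M_\sigma,Y_\sigma)$. As $M_\sigma$ is acyclic, $\Ho_{i+1}(M_\sigma,Y_\sigma)\cong\rH_i(Y_\sigma)$. Each step is natural in $\sigma$, which gives (a).

Extend the constant sheaf on $M_\sigma\setminus M_{\partial\sigma}$ by zero and place it in degree $n+\dim\sigma$. By the same computation of stalks, its inclusion in $\cK^\sigma$ is a quasi-isomorphism. Restricting to $X$ and applying $G$ gives (b).

For (c), the quotient of $T(e)$ by $T(v)\oplus T(w)$ is $S^{n+1-*}(X_e)$. The connecting map sends a cocycle $\xi$ to $(-\xi|_{X_v},\xi|_{X_w})$. Take the long exact sequence, apply (a), and change the sign on the summand of $v$.
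\end{proof}

The last lemma is linear algebra. Consider a zigzag of length seven, and denote the spaces at positions $1,3,5,7$ by $V_a,V_b,V_c,V_d$. In a homological zigzag, call vectors of two consecutive such spaces \emph{related} if they have the same image in the space between them. In a cohomological zigzag, call them related if they are the images of one vector of that space. Composition gives a linear relation between any two of the four spaces. On a single space the relation is equality.

Fix one of $V_b$ and $V_c$, and call it $V$. For $s\in\{a,b,c,d\}$, let $N_s\subset V$ consist of the vectors related to $0\in V_s$, and $P_s\subset V$ of those related to some vector of $V_s$. Then
\[
N_b\subset N_a\subset P_a\subset P_b,\qquad N_c\subset N_d\subset P_d\subset P_c .
\]
For subspaces $U'\subset U$ and $W'\subset W$ of $V$ put
\begin{equation}\label{pair}
\langle U/U',W/W'\rangle=\dim\frac{U\cap W}{(U'\cap W)+(U\cap W')}=\dim\frac{(U\cap W)+W'}{(U'\cap W)+W'} .
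\end{equation}
The first expression is symmetric in the two pairs. The second is additive when a subspace is inserted between $U'$ and $U$.

\begin{Lemma}\label{count}
For either choice of $V$, the multiplicities of the four types are as follows.
\[
\begin{array}{c|c|c}
\text{multiplicity}&\text{homological type}&\text{cohomological type}\\ \hline
\langle P_b/P_a,\,N_d/N_c\rangle&\dd&\uu\\
\langle P_b/P_a,\,P_c/P_d\rangle&\vee&\wedge\\
\langle N_a/N_b,\,N_d/N_c\rangle&\wedge&\vee\\
\langle N_a/N_b,\,P_c/P_d\rangle&\uu&\dd
\end{array}
\]
\end{Lemma}

\begin{proof}
All the constructions commute with direct sums, so it suffices to treat an interval module with $V=\kk$. Then \eqref{pair} is $1$ if both $U/U'$ and $W/W'$ are nonzero, and $0$ otherwise. Let $r$ be the first position of the interval. If $r=1$, then $N_a=0$ and $P_a=V$. If $r>3$, then $V_b=0$, so $N_b=P_b$. In both cases $N_a/N_b=P_b/P_a=0$.

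If $r$ is $2$ or $3$, then $N_b=0$, $P_b=V$ and $N_a=P_a$. So exactly one of the two quotients is nonzero. It is $N_a/N_b$ precisely when a generator of $V_b$ is related to $0\in V_a$. This means $r=3$ in the homological case and $r=2$ in the cohomological case. The other end of the interval is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A closed half-space is contractible, with or without one of its boundary points. So the projection satisfies \eqref{star}, and we use nothing else about it.

Given $R$, subdivide the line at the finite values among $a,b,c,d$. By Lemmas~\ref{admissible}(b) and~\ref{duality}(a), the maps $D_t$ identify the spaces at the odd positions of the two zigzags. By Lemma~\ref{duality}(c), classes on two consecutive level sets of $X$ extend to a common class on the slice if and only if the corresponding homology classes agree in the slice of $Y$. When $b=c$, the middle relation is equality on both sides. So the maps $D_t$ identify the relations, and hence the subspaces $N_s$ and $P_s$. Lemma~\ref{count} now gives \eqref{id}.

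It remains to prove additivity, which we do for $X$. For $s\leq t$ let $\rho_{st}$ be the image of $\cH^j(X_s^t)$ in $\cH^j(X_s)\oplus\cH^j(X_t)$. By the Mayer--Vietoris sequence, classes on $X_s^t$ and $X_t^u$ that agree on $X_t$ come from a class on $X_s^u$. Thus $\rho_{su}$ is the composite of $\rho_{st}$ and $\rho_{tu}$. It follows that the subspaces $N_s,P_s$ of $V=\cH^j(X_t)$ depend only on $s$ and $t$, and not on the rectangle.

Suppose $R$ is cut at $e\in(a,b)$. Use $V=\cH^j(X_c)$ for $R$ and for both pieces. We have $N_b\subset N_e\subset N_a$ and $P_a\subset P_e\subset P_b$, so additivity follows from \eqref{pair}. For a cut in $(c,d)$, use $V=\cH^j(X_b)$. The statements about diagrams follow from Theorem~\ref{equiv}.
\end{proof}

\begin{Example}
Let $Y$ be the complement of the set in Example~\ref{sine}. For $|t|\leq1$, the level set $Y_t$ has a left and a right component. If $\lambda=0$, the theorem gives the single interval $[-1,1]$, of type $\wedge$ and degree $0$. So the two components are not homologous in $Y_{-1}^1$, although $X$ is not closed. If $\lambda=2$, they can be joined through level $0$, and the interval breaks into $[-1,0)$, $[0,0]$ and $(0,1]$, all of type $\wedge$.
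\end{Example}

\section{The Limits of the Duality}\label{limits}

\subsection{Other parameter spaces}

Let $B$ be a finite simplicial complex, let $X\subset\RR^n\times B$ be any subset, and let $Y$ be its complement. The zigzags are now replaced by the diagrams
\[
\cH^j(\XX)\colon\sigma\mapsto\cH^j(X_\sigma),\qquad \rH_i(\YY)\colon\sigma\mapsto\rH_i(Y_\sigma),
\]
with the maps induced by inclusions of faces. By Lemmas~\ref{admissible}(a) and~\ref{duality}(a), the cochain complexes $S^*(X_\sigma)$ and their restriction maps always determine $\rH_*(\YY)$. We ask when $\cH^*(\XX)$ is enough.

Suppose $B$ is a graph. Let $\Phi\cH^j(\XX)$ be the diagram that keeps $\cH^j(X_v)$ at each vertex, and has the pushout of $\cH^j(X_v)\leftarrow\cH^j(X_e)\to\cH^j(X_w)$ at each edge $e=vw$. Thus $\Phi$ is a composite of reflection functors \cite{BGP}. Let $E^j$ be the diagram that is zero at the vertices and equals $\Ker(\cH^j(X_e)\to\cH^j(X_v)\oplus\cH^j(X_w))$ at $e$.

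\begin{Theorem}\label{base}
If $\dim B\leq1$, then for every subset $X\subset\RR^n\times B$ and every $j$,
\[
\rH_{n-j-1}(\YY)\cong\Phi\cH^j(\XX)\oplus E^{j+1}.
\]
If $\dim B\geq2$ and $n\geq2$, there are compact semialgebraic sets $X,X'\subset\RR^n\times B$ with $\cH^*(\XX)\cong\cH^*(\XX')$, even after any subdivision of $B$, whose complements have different Betti numbers over some simplex of $B$.
\end{Theorem}

\begin{proof}
Let $B$ be a graph. In Lemma~\ref{duality}(c), the image of $\beta$ is the pushout and its cokernel is $E^{j+1}(e)$. For each edge, choose a complement to the image of $\beta$. Since no arrow of $\rH_{n-j-1}(\YY)$ starts at an edge, these choices split the diagram.

Now let $\sigma$ be a $2$-simplex of $B$, identified with a triangle in $\RR^2$ that has $0$ in its interior. Fix $u_0\in S^1\subset\RR^2\subset\RR^n$, and put
\[
X=\{(u,ru):u\in S^1,\ r\geq0,\ ru\in\sigma\},\qquad X'=(S^1\times\{0\})\cup(\{u_0\}\times\sigma).
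\]
Let $K$ be a compact convex set that meets $\sigma$. If $0\notin K$, both $X_K$ and $X'_K$ are homeomorphic to $K\cap\sigma$. If $0\in K$, both deformation retract to $S^1\times\{0\}$. So in both diagrams $\cH^0$ consists of the constants, $\cH^1$ is identified by restriction with $\cH^1(S^1)$ when $0\in K$, and all other groups vanish. The diagrams are therefore isomorphic for every subdivision.

However, $X_\sigma$ is an annulus and $X_{\partial\sigma}$ is one of its boundary circles, whereas $X'_\sigma/X'_{\partial\sigma}\cong S^1\vee S^2$. By Lemma~\ref{duality}(b), $Y_\sigma$ is acyclic, while $\rH_n(Y'_\sigma)\cong\rH_{n-1}(Y'_\sigma)\cong\kk$.
\end{proof}

\begin{Remark}
Let $B$ be a circle. If all arrows in a summand of $\cH^j(\XX)$ are invertible, then $\Phi$ turns it into a summand of $\rH_{n-j-1}(\YY)$ with invertible arrows and the same monodromy. So the duality also carries over the Jordan cells of circle-valued persistence \cite{BH}.
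\end{Remark}

\subsection{All slices at once}

By Theorem~\ref{base}, the zigzags of $X$ over any finite subdivision of an interval determine those of $Y$. One might expect the same for the functors defined on all compact intervals, ordered by inclusion. This is false.

\begin{Theorem}\label{functor}
There are compact sets $X,X'\subset\RR^2\times\RR$ such that the functors $I\mapsto\cH^*(X_I)$ and $I\mapsto\cH^*(X'_I)$ are isomorphic, but the functors $I\mapsto\Ho_1(Y_I)$ and $I\mapsto\Ho_1(Y'_I)$ of their complements are not.
\end{Theorem}

\begin{proof}
Let $u(\phi)=(\cos\phi,\sin\phi)$ and $\phi_r=2\pi-1/r$ for integers $r\geq2$. Both sets contain the circle $C=S^1\times\{0\}$, the spine $\{u(0)\}\times[0,1]$, and the teeth $\{u(\phi_r)\}\times[1/r,1]$. To complete $X$, join the spine to the foot of the $r$-th tooth by the long arc $u([0,\phi_r])\times\{1/r\}$. To complete $X'$, use the straight chord instead.

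Replacing arcs by chords gives a level-preserving homeomorphism between the parts of $X$ and $X'$ above level $0$. For $0<a\leq b$, the slice $X_a^b$ deformation retracts to $X_a$: contract the finitely many branches attached above level $a$, then push down. Hence it has cohomology only in degree $0$. For $b>0$, continuity and excision give
\[
\cH^*(X_0^b,C)=\colim_{a\to0^+}\cH^*(X_0^b,X_0^a)=\colim_{a\to0^+}\cH^*(X_a^b,X_a)=0 .
\]
So $\cH^*(X_I)\to\cH^*(C)$ is an isomorphism when $0\in I$. The same holds for $X'$. We identify $\cH^*(X_I)$ with $\cH^*(X'_I)$ through $\cH^*(C)$ if $0\in I$, and through the homeomorphism otherwise. A restriction from an interval of the first kind to one of the second preserves constants and is zero in degree $1$. The identification is therefore natural.

To distinguish the complements, consider families of classes $\alpha_t\in\Ho_1(Y_{-1}^t)$, $t>0$, that are compatible with the inclusions. For $Y'$ there is such a family with $\alpha_2\neq0$, given by small meridians of $C$ at the point $(u(\pi),0)$.

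We show that every such family for $Y$ has $\alpha_2=0$. Let $z$ be a singular cycle representing $\alpha_{1/2}$. Let $\gamma_r$ be the loop that runs down the spine from level $1$ to level $1/r$, along the arc, up the $r$-th tooth, and back along a straight segment at level $1$. It misses $Y_{-1}^{1/2}$. In that slice, $z$ is homologous to a cycle below level $1/r$, so its linking number with $\gamma_r$ is zero. The loops $\gamma_r$ converge uniformly to the loop in $X$ that runs down the spine, around $C$, and back up. Hence $z$ has linking number zero with $C$. Since $\cH^1(X)\to\cH^1(C)$ is an isomorphism, classical Alexander duality shows that linking with $C$ is injective on $\Ho_1(Y_{-1}^2)\cong\Ho_1(Y)$. Thus $\alpha_2=0$.
\end{proof}

\subsection{Other functions}

\begin{Theorem}\label{functions}
For a continuous function $f$ on $M=\RR^{n+1}$, the following are equivalent:
\begin{itemize}
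\item[\textup{(i)}] the identities \eqref{id} hold for every $X\subset M$ and its complement, parametrized by $f$;
\item[\textup{(ii)}] they hold whenever $X$ has at most one point;
\item[\textup{(iii)}] $f$ satisfies \eqref{star}.
\end{itemize}
\end{Theorem}

\begin{proof}
The proof of Theorem~\ref{main} shows that (iii) implies (i), and (i) contains (ii). Assume (ii), and take $R=[-\infty,t]\times[t,\infty]$. The two middle arrows of each zigzag are identities, and its end terms vanish. So the four multiplicities in degree $i$ add up to $\dim\rH_i(Y_t)$.

For $X=\emptyset$ this shows that $M_t$ is acyclic. By the Mayer--Vietoris sequence, so are $M_{\leq t}$ and $M_{\geq t}$. Now let $X=\{x\}$ with $f(x)=t$. Its zigzags have just one summand, of type $\vee$. Hence $\rH_*(Y_t)$ is one-dimensional and belongs to a summand of type $\wedge$. It therefore maps to zero in the homology of both $Y_{\leq t}$ and $Y_{\geq t}$, and we get exact sequences
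\[
0\to\rH_i(Y_{\leq t})\oplus\rH_i(Y_{\geq t})\to\rH_i(Y)\to\rH_{i-1}(Y_t)\to0 .
\]
Since $\rH_*(Y)=\rH_*(\RR^{n+1}\setminus x)$ is also one-dimensional, $Y_{\leq t}$ and $Y_{\geq t}$ are acyclic.
\end{proof}

\begin{Example}
Contractible level sets are not enough. On $\RR^2$ let $f(x,y)=\min(y,0)+\max(y-1,0)$, and take $X=\{0\}\times[1/2,2]$. The interval of $X$ is $[0,1]$. That of $Y$ is $(0,1]$, because $Y_0$ is connected.
\end{Example}

\subsection{Singular homology}

Classical Alexander duality holds in singular homology as soon as the compact set itself is locally contractible. The parametrized duality does not. The construction below is in the spirit of Levin's theorem \cite{Levin} that the level sets of a generic continuous function contain no arcs. We also have to keep the slices connected, so that the singular measures remain additive.

\begin{Theorem}\label{singular}
There is a continuous function $g$ on the unit sphere of $\RR^3$ whose graph $X\subset\RR^3\times\RR$ has a well-defined singular parametrized homology but violates the conclusion of Theorem~\ref{old}.
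\end{Theorem}

\begin{proof}
Let $Q=[0,1]^2$, with coordinates $x,y$. Let $F$ be the uniform closure of the set of functions $y\circ h$, where $h$ is a homeomorphism of $Q$ that fixes $\partial Q$ pointwise. For $g\in F$ and an open interval $J$, the set $g^{-1}(J)$ is connected. Indeed, given two of its points, choose a compact interval $J'\subset J$ with their values in its interior. If $y\circ h$ is close enough to $g$, the connected set $(y\circ h)^{-1}(J')$ contains both points and lies in $g^{-1}(J)$.

\emph{Choice of $g$.} A \emph{crossing} is a path in $Q$ from the left side to the right side. It has \emph{$N$ passes} if it visits $\{x<1/3\}$ and $\{x>2/3\}$ alternately, $N$ times each. By uniform continuity, no crossing has $N$ passes for all $N$. For $N\geq3$ put $J_N=[1/N,1-1/N]$. Let $U_N$ be the set of $g\in F$ for which there is $\delta>0$ such that, for every $t\in J_N$, every crossing in $\{|g-t|<\delta\}$ has $N$ passes. This set is open in $F$. We show that it is dense.

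Fix $y\circ h_0$ and $\epsilon>0$. Choose $\eta>0$ so that $h_0^{-1}$ maps the strips $\{x<\eta\}$ and $\{x>1-\eta\}$ into $\{x<1/3\}$ and $\{x>2/3\}$, respectively. In the interior of $Q$, take finitely many disjoint parallel segments of small positive slope, each joining the two strips and of vertical extent less than $\epsilon$. Choose them so that every line $\{y=t\}$ with $t\in J_N$ meets one of them. Surround each segment by a thin annulus bounded by two concentric homothetic ellipses whose major axes contain the segment. We take the resulting discs disjoint, interior to $Q$, and of vertical extent less than $\epsilon$. Each annulus meets its major axis in two pieces, one in each strip.

Let $\psi$ perform $N+2$ full twists in each annulus and be the identity elsewhere. A line $\{y=t\}$ with $t\in J_N$ traverses some annulus. Its image under $\psi$ winds more than $N+1$ times around that annulus, and so visits the two strips alternately at least $N$ times each. Put $h=\psi^{-1}h_0$. Then $|y\circ h-y\circ h_0|<\epsilon$, and the crossing $s\mapsto h^{-1}(s,t)$ has $N$ passes for each $t\in J_N$.

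Suppose these visits occur at $s_1<\cdots<s_{2N}$. Short vertical segments through the points $(s_i,t)$ are mapped by $h^{-1}$ into the same open sets as those points. Any crossing in a thin enough band around $\{y=t\}$ meets these segments in order, so its image under $h^{-1}$ has $N$ passes. By compactness of $J_N$, we get $y\circ h\in U_N$.

The functions that are not constant on a given open disc also form an open dense subset of $F$. By Baire's theorem, some $g\in\bigcap_N U_N$ is constant on no open disc. For $0<t<1$ its level set contains no crossing.

Identify the left and right sides of $Q$, and collapse the bottom and the top to two poles. Since $g=y$ on $\partial Q$, the function $g$ descends to the resulting sphere. Its graph $X$ is this sphere, parametrized by $g$.

\emph{Positive degrees.} Suppose a level set $X_t$ contains a simple closed curve. Each of the two complementary discs meets $\{g<t\}$ or $\{g>t\}$. These sets are connected, so both are nonempty and the curve separates them. Then $0<t<1$ and the curve separates the poles. Its lift to the universal cover $\RR\times(0,1)$ of the twice punctured sphere contains a crossing, a contradiction.

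The support of a singular cycle in $X_t$ is a finite disjoint union of Peano continua. These contain no simple closed curves, so they are dendrites and hence contractible \cite[\S\S51, 53]{Kur}. Thus the singular homology of every $X_t$ vanishes in positive degrees, and so do the four singular measures.

\emph{Degree zero.} Let $R$ be ordinary. The number of summands that contain positions $3$ and $5$ is the number of path components of $X_b^c$ that meet both $X_b$ and $X_c$. It is at most one, because each such component meets the connected open set $\{b<g<c\}$. The meridian $\{x=0\}$ is a level-preserving retract of $X$, so its zigzag is a direct summand of that of $X$. It contains positions $3$ and $5$ whenever $X_b$ and $X_c$ are nonempty. Hence $X$ has the same four measures as the meridian. Its singular parametrized homology is well defined, and consists of the interval $[0,1]$ in degree $0$.

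\emph{The complement.} Take $R=[-1,1/3]\times[2/3,2]$. Each of $X_b$, $X_b^c$ and $X_c$ divides the sphere into exactly two components, one around each pole. By classical Alexander duality, $\cH^1(X_b)\leftarrow\cH^1(X_b^c)\to\cH^1(X_c)$ are isomorphisms of one-dimensional spaces. As $X_a=X_d=\emptyset$, some ${}^1\mu^\theta_\XX(R)$ is nonzero. By Theorem~\ref{main} with $n=3$ and Remark~\ref{closed}, one of the singular measures of $Y$ in degree $1$ is nonzero on $R$. The conclusion of Theorem~\ref{old} would force all four to vanish.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} H. Adams and G. Carlsson, Evasion paths in mobile sensor networks, \emph{Int. J. Robotics Res.} 34 (2015), 90--104.

\bibitem{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, Coxeter functors and Gabriel's theorem, \emph{Russian Math. Surveys} 28:2 (1973), 17--32.

\bibitem{Bredon} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

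\bibitem{BH} D. Burghelea and S. Haller, Topology of angle valued maps, bar codes and Jordan blocks, \emph{J. Appl. Comput. Topol.} 1 (2017), 121--197.

\bibitem{CdS} G. Carlsson and V. de Silva, Zigzag persistence, \emph{Found. Comput. Math.} 10 (2010), 367--405.

\bibitem{CdSKM} G. Carlsson, V. de Silva, S. Kali\v{s}nik and D. Morozov, Parametrized homology via zigzag persistence, \emph{Algebr. Geom. Topol.} 19 (2019), 657--700. arXiv:1604.03596.

\bibitem{CdSM} G. Carlsson, V. de Silva and D. Morozov, Zigzag persistent homology and real-valued functions, \emph{Proc. 25th Sympos. Comput. Geom.} (2009), 247--256.

\bibitem{CdSGO} F. Chazal, V. de Silva, M. Glisse and S. Oudot, \emph{The Structure and Stability of Persistence Modules}, Springer, 2016.

\bibitem{CB} W. Crawley-Boevey, Decomposition of pointwise finite-dimensional persistence modules, \emph{J. Algebra Appl.} 14 (2015), 1550066.

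\bibitem{Curry} J. Curry, Dualities between cellular sheaves and cosheaves, \emph{J. Pure Appl. Algebra} 222 (2018), 966--993.

\bibitem{EK} H. Edelsbrunner and M. Kerber, Alexander duality for functions: the persistent behavior of land and water and shore, \emph{Proc. 28th Sympos. Comput. Geom.} (2012), 249--258. arXiv:1109.5052.

\bibitem{Godement} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{HM} H. Hang and W. Mio, Correspondence modules and persistence sheaves: a unifying perspective on one-parameter persistent homology, arXiv:2006.08557.

\bibitem{K} S. Kali\v{s}nik, Alexander duality for parametrized homology, \emph{Homology Homotopy Appl.} 15 (2013), 227--243. arXiv:1303.1591.

\bibitem{Kthesis} S. Kali\v{s}nik, \emph{Persistent Homology and Duality}, doctoral thesis, University of Ljubljana, 2013.

\bibitem{Kur} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

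\bibitem{Levin} M. Levin, Bing maps and finite-dimensional maps, \emph{Fund. Math.} 151 (1996), 47--52.

\bibitem{Shepard} A. Shepard, \emph{A Cellular Description of the Derived Category of a Stratified Space}, doctoral thesis, Brown University, 1985.

\bibitem{Sit} K. A. Sitnikov, Combinatorial topology of nonclosed sets I, \emph{Mat. Sbornik} 34(76) (1954), 3--54.

\bibitem{Spanier} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
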